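# A Short Proof for Diameter Computation on (Random) Geometric Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bläsius, Schaub, and Wilhelm (2026) identified deterministic properties, modeled on geometric graphs, under which the diameter can be computed efficiently. We give a short, self-contained proof of their main theorem. Our algorithm is a single priority-queue loop over pairs of blocks, in which each pair carries the distances between its two boundaries. It needs no distance oracle, no overlay graphs, no guess of the diameter, and no search for a block size. Its running time bound is never worse than the original one and is polynomially better for some parameters. We also give a short derivation of their bounds for random geometric graphs.

## 1 Introduction

The *diameter* of a graph is the largest distance between two of its vertices. Running a breadth-first search (BFS) from each vertex finds it in $O(nm)$ time. Graphs with an underlying geometry often allow for more. The iFUB algorithm [5] is fast on many such graphs in practice, and Chan et al. [4] solve the problem on unit disk graphs with given coordinates in time $n^{2-1/18+o(1)}$. For random geometric graphs (RGGs), Bläsius, Schaub, and Wilhelm [1] obtained the following bounds. Here $\tilde O$ suppresses polylogarithmic factors, and *a.a.s.* means with probability $1-o(1)$.

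**Theorem 1** ([1, Theorem 2]). *Fix $\delta\in(0,1)$. Given an RGG of expected average degree $\Theta(n^\delta)$ with its coordinates, a.a.s. its diameter can be found in time $\tilde O(n^{\frac32(1+\delta)}+n^{2-\frac13\delta})$ on the torus and $\tilde O(n^{\frac32(1+\delta)}+n^{2-\frac53\delta})$ on the square.*

This is an application of their main theorem, which is deterministic. It concerns a graph together with a *recursive partition* into connected *blocks* (see Section 2). Call two vertices *$x$-diametric partners* if their distance is at least the diameter minus $x$. The theorem uses five properties.

1. **$d_{\mathrm{local}}$-local diametric partners.** For each $x>0$ and each vertex $v$, some $O(1)$ balls of radius $O(x+d_{\mathrm{local}})$ contain all $x$-diametric partners of $v$.
2. **$d_{\mathrm{corner}}$-few corners.** For each $x>0$, some $O(1)$ balls of radius $O(x+d_{\mathrm{corner}})$ contain every vertex that has an $x$-diametric partner.
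3. **$(\alpha,\beta)$-small separators.** A block $X$ has $O(|X|^\alpha n^\beta)$ separator vertices.
4. **Size-dependent diameters.** Blocks $A,B$ with diameters $D_A,D_B$ satisfy $|A|\in O(|B|)$ if and only if $D_A\in O(D_B)$.
5. **Low fragmentation.** Only $O(1)$ blocks of diameter $\Theta(x)$ meet any one ball of radius $x$.

A balanced recursive partition with Properties 3–5 is *$(\alpha,\beta)$-well-spaced*. We prove the main theorem of [1] in the following stronger form.

**Theorem 2 (main theorem).** *There is a deterministic algorithm that computes the diameter of a graph $G$ from $G$ and a recursive partition $\mathcal P$, with the following guarantee. Suppose that $G$ has $n$ vertices, degeneracy $d$, and Property 1, and that $\mathcal P$ is $(\alpha,\beta)$-well-spaced with leaves of size at most $k_{\mathrm{leaf}}$. Take any $k\ge k_{\mathrm{leaf}}$ with $k\in o(n)$ for which blocks of size $\Theta(k)$ have diameter $\Omega(d_{\mathrm{local}})$, and put $\mu=\min\{d,\,k^\alpha n^\beta\}$. Then the running time is*
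$$\tilde O\big(n^{1+\alpha+\beta}d+nk\mu\big).$$
*If moreover Property 2 holds and blocks of size $\Theta(k)$ have diameter $\Omega(d_{\mathrm{corner}})$, then the running time is*
$$\tilde O\big(n^{1+\alpha+\beta}d+k^2\mu\big).$$

Theorem 3 of [1] has the same hypotheses. In place of $nk\mu$ and $k^2\mu$, it has the terms
$$\min\{nkd+k^{2\alpha}n^{1+2\beta}+k^{2\alpha-1}n^{1+\alpha+3\beta},\ kn^{1+\alpha+\beta}\}$$
and
$$\min\{k^2d+k^{1+2\alpha}n^{2\beta}+k^{2\alpha}n^{\alpha+3\beta},\ k^2n^{\alpha+\beta}\}.$$
Since $\mu\le d$ and $\mu\le n^{\alpha+\beta}$, Theorem 2 implies both bounds. The gain can be polynomial: for $\alpha=2/3$, $\beta=0$, $d\in O(1)$, and $k=\sqrt n$, the first bound drops from $\tilde O(n^{11/6})$ to $\tilde O(n^{5/3})$.

**Comparison with earlier work.** The proof in [1], the only previous one we know of, takes eleven lemmas. It builds a distance oracle, enumerates pairs of blocks against a guessed diameter, and evaluates the surviving pairs with the oracle or with overlay graphs. Three nested searches then determine the guess, the block size $k$, and a time limit.

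Our proof takes three short lemmas and a charging argument. The main observation is that the boundary-to-boundary distances of a pair of blocks yield those of its child pairs by searches *inside one block*. This one operation replaces the oracle and both evaluation methods. It is also cheap enough to be repeated down to single vertices, so $k$ appears only in the analysis. Processing pairs in best-first order removes the guess and the time limit.

Several ingredients are known.

- The search, including the form of the upper bound and the rule of splitting the larger side, is Har-Peled's algorithm for the diameter of a Euclidean point set [7], which builds on Callahan and Kosaraju [3]. Its correctness argument is that of A\* search [8].
- Extending distances from the boundary of a region to its interior, and passing boundary distances down a decomposition, are standard for planar graphs; see, e.g., [2, 9].
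- The count of candidate pairs in Lemma 5 is the argument of [1, Section 3.3]. We include its full proof.

**Outline.** Section 2 fixes notation, and Section 3 proves Theorem 2. Section 4, which that proof does not use, deduces Theorem 1. Section 5 concludes.

## 2 Preliminaries

Let $G=(V,E)$ be connected, undirected, and unweighted, with $n\ge2$ vertices and diameter $D$. We write $\operatorname{dist}$ for distances in $G$, and balls refer to this metric. For a connected set $X\subseteq V$, we write $\operatorname{dist}_X$ and $D_X$ for the distances and the diameter of $G[X]$. The *boundary* $\partial X$ consists of the vertices of $X$ with a neighbor outside $X$. If $G$ has degeneracy $d$, then $G[X]$ has at most $d|X|$ edges.

A *recursive partition* is a rooted tree of connected vertex sets, called *blocks*. The root is $V$, and each non-leaf block is partitioned by its children, of which there are at least two and at most a constant number. The *separator* of a block is the union of its children's boundaries. The partition is *balanced* if siblings have the same size up to a constant factor. In that case there is a constant $\gamma\in(0,1)$ such that every child $X'$ of a block $X$ satisfies
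$$\gamma|X|\le|X'|\le(1-\gamma)|X|. \tag{1}$$

The exponents $\alpha,\beta\ge0$ are constants, and all hidden constants are uniform over the family of inputs. We read Properties 4 and 5 as they are stated in the introduction of [1] and applied in its proofs: any fixed constants in the premise give fixed constants in the conclusion.

## 3 Diameter Algorithm

The algorithm maintains a partition of $V\times V$ into products $A\times B$, each with an upper bound on the distances between $A$ and $B$. It always refines the product with the largest bound, and stops when that product is a single pair of vertices.

To be able to refine this far, we give every leaf block with more than one vertex its singletons as children. We call the nodes of the extended tree *pieces*, and keep the word *block* for the original nodes. By (1), the extended tree has depth $O(\log n)$. Hence the sizes of all pieces sum to $O(n\log n)$.

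### 3.1 Portals and Distance Computation

For each piece $X$, fix any vertex $c_X\in X$ and define
$$e_X=\max_{w\in X}\operatorname{dist}_X(c_X,w),\qquad S_X=\partial X\cup\{c_X\}.$$
We call the vertices of $S_X$ the *portals* of $X$. The root and the singletons have one portal each. The boundary of any other piece lies in the separator of its parent. So Property 3 and (1) give
$$|S_X|\in O(|X|^\alpha n^\beta). \tag{2}$$

As preprocessing, we build $G[X]$ and $S_X$ for every piece $X$, run a BFS in $G[X]$ from every portal, and store the distances. This also yields $e_X$. By (2), the total time is $\tilde O(n^{1+\alpha+\beta}d)$.

**Lemma 3.** *Let $X$ be a piece and $v\in V$. Given $\operatorname{dist}(v,s)$ for all $s\in S_X$, we can compute $\operatorname{dist}(v,w)$ for all $w\in X$ in time $\tilde O(|X|\,d)$. If $v\notin X$, time $\tilde O(|X|\min\{d,|S_X|\})$ suffices.*

*Proof.* Let $T=S_X\cup(\{v\}\cap X)$, so that $\operatorname{dist}(v,s)$ is known for all $s\in T$. For $w\in X$ we have
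$$\operatorname{dist}(v,w)=\min_{s\in T}\big(\operatorname{dist}(v,s)+\operatorname{dist}_X(s,w)\big).$$
Indeed, every term is the length of a walk from $v$ to $w$. Conversely, take a shortest path from $v$ to $w$ and its longest suffix inside $X$. This suffix starts at $v$ or in $\partial X$, so its first vertex is in $T$ and attains equality.

One run of Dijkstra's algorithm on $G[X]$, with initial label $\operatorname{dist}(v,s)$ at each $s\in T$, evaluates the formula for all $w$. If $v\notin X$, then $T=S_X$, and we can instead evaluate it from the stored distances in time $O(|X||S_X|)$. We use the cheaper method. ∎

### 3.2 Upper Bound and Search

The *table* of an ordered pair $(A,B)$ of pieces lists $\operatorname{dist}(s,t)$ for all $s\in S_A$ and $t\in S_B$. The table determines the *key*
$$u(A,B)=e_A+\operatorname{dist}(c_A,c_B)+e_B .$$
By the triangle inequality, $\operatorname{dist}(a,b)\le u(A,B)$ for all $a\in A$ and $b\in B$. Equality holds if both pieces are singletons.

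**Algorithm.** Keep pairs with their tables in a priority queue. Start with $(V,V)$, whose table is the single entry $\operatorname{dist}(c_V,c_V)=0$. Repeat the following steps.

1. Extract a pair $(A,B)$ of maximum key.
2. If $|A|=|B|=1$, return $u(A,B)$.
3. Otherwise *split* the larger piece, breaking ties arbitrarily. Say this is $B$; the other case is symmetric. For each $s\in S_A$, apply Lemma 3 to the row of $s$ in the table to obtain the distances from $s$ to all of $B$. For each child $B'$ of $B$, read off the table of $(A,B')$ and insert this pair.

The new tables have at most $|S_A||B|$ entries in total, and a queue operation takes $O(\log n)$ time. So by Lemma 3, splitting $B$ in the pair $(A,B)$ costs
$$\tilde O\big(|S_A|\,|B|\,d\big),\quad\text{and only}\quad \tilde O\big(|S_A|\,|B|\min\{d,|S_B|\}\big)\ \text{ if } A\cap B=\emptyset. \tag{3}$$

**Lemma 4.** *Every extracted pair has key at least $D$, and the algorithm returns $D$. No pair is extracted twice, and each $(a,b)\in V\times V$ lies in $A\times B$ for only $O(\log n)$ extracted pairs $(A,B)$.*

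*Proof.* Before each extraction, the products $A\times B$ in the queue partition $V\times V$. One of them contains two vertices at distance $D$, so the maximum key is at least $D$. Every split strictly refines the partition, so no pair recurs and the algorithm terminates. The returned key is at least $D$ and is a distance in $G$, so it equals $D$. Finally, whenever the pair containing $(a,b)$ is split, one of its two pieces moves one level down a tree of depth $O(\log n)$. ∎

### 3.3 Number of Candidate Pairs

Fix $k$ as in Theorem 2. Replacing $k$ by $k/\gamma$ affects neither the hypotheses nor the bounds, so we may assume $\gamma k\ge1$. We may also assume that $n$ is sufficiently large, and in particular that $n>k$.

Let $\mathcal B$ be the set of inclusion-maximal blocks of size at most $k$. As $k\ge k_{\mathrm{leaf}}$, these blocks partition $V$. By (1), each has more than $\gamma k$ vertices, so $|\mathcal B|\in O(n/k)$.

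We call a pair of blocks $(A,B)$ a *candidate* if
$$|A|,|B|>\gamma k,\qquad \gamma\le |A|/|B|\le1/\gamma,\qquad u(A,B)\ge D .$$

**Lemma 5.**

1. *Every block belongs to $O(1)$ candidates.*
2. *Under the additional hypotheses of Theorem 2, the set $\mathcal B\times\mathcal B$ contains $O(1)$ candidates.*
3. *No pair $(A,A)$ with $A\in\mathcal B$ is a candidate.*

*Proof.* (1) Fix a block $A$ with $|A|>\gamma k$, and let $\Delta=D_A\ge1$. The blocks of $\mathcal B$ have size $O(|A|)$ and diameter $\Omega(d_{\mathrm{local}})$, so Property 4 gives $d_{\mathrm{local}}\in O(\Delta)$. It also gives $D_B\in\Theta(\Delta)$ for every candidate $(A,B)$. Hence there is one $x\in\Theta(\Delta)$ such that all these candidates satisfy $e_A+e_B\le x$, and therefore
$$\operatorname{dist}(c_A,c_B)=u(A,B)-e_A-e_B\ge D-x. \tag{4}$$
By Property 1, all these vertices $c_B$ lie in $O(1)$ balls of radius $\Theta(\Delta)$. By Property 5, each such ball meets $O(1)$ blocks of diameter $\Theta(\Delta)$. This leaves $O(1)$ choices for $B$. The same holds for candidates $(B,A)$, by symmetry.

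(2) By Property 4, all blocks of $\mathcal B$ have diameter $\Theta(\Delta)$ for a common $\Delta$, and by hypothesis $d_{\mathrm{corner}}\in O(\Delta)$. So one $x\in\Theta(\Delta)$ satisfies (4) for all candidates $(A,B)$ in $\mathcal B\times\mathcal B$. By Property 2, all the vertices $c_A$ and $c_B$ lie in $O(1)$ balls of radius $\Theta(\Delta)$. By Property 5, only $O(1)$ blocks occur in these candidates.

(3) Otherwise $D_V=D\le 2e_A\le2D_A$. Property 4 then gives $n\in O(|A|)\subseteq O(k)$, contradicting $k\in o(n)$. ∎

### 3.4 Putting Everything Together

*Proof of Theorem 2.* The algorithm is correct by Lemma 4, and the preprocessing fits within both bounds. It remains to add up the costs (3). Call a pair *large* if one of its pieces has more than $k$ vertices, and *small* otherwise. Splitting a small pair creates only small pairs.

We claim that $(V,V)$, and every pair created by splitting a large pair, satisfies two conditions:

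- each of its pieces is a block that has size greater than $k$ or belongs to $\mathcal B$;
- the ratio of the two sizes lies in $[\gamma,1/\gamma]$.

This is clear for $(V,V)$. Suppose it holds for a large pair $(A,B)$ in which $B$ is split. Then $|B|>k\ge k_{\mathrm{leaf}}$, so each child $B'$ is a block, and it has size greater than $k$ or belongs to $\mathcal B$. Moreover, $|A|$ and $|B'|$ both lie in $[\gamma|B|,|B|]$. The claim follows by induction. By Lemma 4, any such pair that is extracted is therefore a candidate.

*Large pairs.* Every extracted large pair is a candidate. By Lemma 5(1), each block $B$ is thus split in only $O(1)$ large pairs. By (2) and (3), each of these splits costs $\tilde O(n^{\alpha+\beta}|B|\,d)$. The block sizes sum to $O(n\log n)$, so the total is $\tilde O(n^{1+\alpha+\beta}d)$.

*Small pairs.* Let $(A,B)$ be an extracted small pair, and let $(A^*,B^*)$ be the first small pair in the sequence of splits leading to it. That pair was created from a large pair and was extracted, so it is a candidate in $\mathcal B\times\mathcal B$. By Lemma 5(3), the blocks $A^*$ and $B^*$ are distinct and hence disjoint. So $A\subseteq A^*$ and $B\subseteq B^*$ are disjoint as well.

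Say $B$ is split. We have $|S_A|\le|A|$ and, by (2), $|S_B|\in O(k^\alpha n^\beta)$. By (3), the split costs $\tilde O(|A||B|\mu)$. We charge $\tilde O(\mu)$ to each element of $A\times B$.

Let $N$ be the number of candidates in $\mathcal B\times\mathcal B$. Only the at most $Nk^2$ vertex pairs inside these candidates are charged, each $O(\log n)$ times by Lemma 4. So small pairs cost $\tilde O(Nk^2\mu)$ in total. Lemma 5(1) gives $N\in O(n/k)$, which proves the first bound. Under the additional hypotheses, Lemma 5(2) gives $N\in O(1)$, which proves the second. ∎

## 4 Analysis on Random Geometric Graphs

An RGG has $n$ independent uniform points in the square or flat torus of side $\sqrt n$. Two points $v,w$ are adjacent if their geometric distance $|vw|$ is at most $r$. In Theorem 1 we have $r\in\Theta(n^{\delta/2})$. We verify the five properties along the lines of [1, Section 4], using one result of Díaz, Mitsche, Perarnau, and Pérez-Giménez.

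**Theorem 6** ([6, Theorem 1.1(ii)]). *If $r\ge70\sqrt{\log n}$, then a.a.s. all pairs of vertices of a square RGG satisfy $\operatorname{dist}(v,w)\le\big\lceil \frac{|vw|}{r}(1+g\,r^{-4/3})\big\rceil$, where*
$$g\in O\Big(\big(\tfrac{r\log n}{r+|vw|}\big)^{2/3}+\tfrac{\log^2n}{r^{8/3}}+1\Big).$$

*Proof of Theorem 1.* **Stretch.** For our $r$ we have $g\in O(\log n)$. Hence, for some $\lambda\in\Theta(1+n^{1/2}r^{-7/3}\log n)$, a.a.s. all pairs satisfy
$$|vw|/r\le\operatorname{dist}(v,w)\le|vw|/r+\lambda. \tag{5}$$
This also holds on the torus. Cutting the torus open at $0$ or $\sqrt n/2$ in each coordinate gives four square RGGs, all subgraphs of $G$. Each pair of vertices attains its toroidal distance in one of them, so we can apply Theorem 6 to all four.

**Properties 3, 4, and 5.** Quarter the ground space recursively until the side length lies in $(r/6,r/3]$, and call the final squares *cells*. The blocks are the vertex sets of the squares of this quadtree. By Chernoff's bound and a union bound, a.a.s. every cell contains $\Theta(r^2)$ vertices. Assume this and (5). Then $d\in O(r^2)$ and $k_{\mathrm{leaf}}\in\Theta(r^2)$.

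A block of side $s$ has $\Theta(s^2)$ vertices, so the partition is balanced. Its boundary lies in $O(s/r)$ cells and thus has $O(sr)$ vertices. This gives Property 3 with $\alpha=1/2$ and $\beta=\delta/2$.

Vertices in the same cell, or in cells sharing a side, are adjacent. So a block of side $s$ is connected and has diameter $O(s/r)$. Its diameter is also $\Omega(s/r)$, because its cells are occupied and edges have length at most $r$. This gives Property 4.

A ball of radius $x$ lies in a disk of radius $xr$. Blocks of diameter $\Theta(x)$ have side $\Theta(xr)$, so they come from $O(1)$ levels, and $O(1)$ of them per level meet the disk. This gives Property 5.

**Properties 1 and 2.** Let $M=\sqrt n$ on the square and $M=\sqrt n/2$ on the torus. Then $|vw|^2=\xi^2+\eta^2$, where $\xi,\eta\in[0,M]$ are the distances in the two coordinates. As all cells are occupied, $D\ge\sqrt2M/r-O(1)$. By (5), $x$-diametric partners $v,w$ thus satisfy $|vw|\ge\sqrt2M-y$ with $y\in O(r(x+\lambda))$. Therefore
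$$M(M-\xi)\le M^2-\xi^2\le2M^2-|vw|^2\le2\sqrt2\,My,$$
so $\xi\ge M-3y$, and likewise $\eta\ge M-3y$.

On the torus, $w$ is thus within $O(y)$ of the point antipodal to $v$. On the square, it is within $O(y)$ of a corner. By (5), the vertices in a disk of radius $O(y)$ have pairwise graph distance $O(x+\lambda)$. So Property 1 holds with $d_{\mathrm{local}}=\lambda$, and on the square Property 2 holds with $d_{\mathrm{corner}}=\lambda$.

**Running time.** Choose $k\in\Theta(r^2\lambda^2)$ with $k\ge k_{\mathrm{leaf}}$. Blocks of size $\Theta(k)$ have diameter $\Theta(\lambda)$, and $k\in\tilde O(r^2+nr^{-8/3})\subseteq o(n)$. We apply Theorem 2 with $\mu\le d\in O(n^\delta)$ and obtain
$$n^{1+\alpha+\beta}d\in O\big(n^{\frac32(1+\delta)}\big),\qquad nk\mu\in\tilde O\big(n^{1+2\delta}+n^{2-\frac13\delta}\big),\qquad k^2\mu\in\tilde O\big(n^{3\delta}+n^{2-\frac53\delta}\big).$$
Since $\delta<1$, both $n^{1+2\delta}$ and $n^{3\delta}$ are dominated by $n^{\frac32(1+\delta)}$. ∎

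## 5 Conclusion

The main theorem of [1] follows from one best-first search in which boundary distances are passed from each pair to its children. The algorithm is correct for every recursive partition and takes no parameters. The five properties and the block size $k$ enter only the running time analysis. As in [1], the partition is part of the input, and finding a suitable one for an RGG without coordinates is not addressed here.
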